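\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\quad$\blacksquare$}

\begin{document}
\title{Nonexistence of Inertial Manifolds for Scalar\\ Reaction-Diffusion Equations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a scalar dissipative equation $u_t=\Delta u+f(x,u)$ on a smooth
bounded planar domain need not have an inertial manifold. We first construct a
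domain on which every sufficiently high spectral gap can be closed exactly by a
potential taken from a fixed bounded set. On this domain we then find a Lipschitz
nonlinearity whose global attractor lies in no Lipschitz graph over a
finite-dimensional subspace. Finally, we find a nonlinearity of class $C^{1,1}$
whose global attractor lies in no finite-dimensional invariant $C^1$ manifold.
Neither result assumes normal hyperbolicity.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the scalar reaction-diffusion equation
\begin{equation}\label{pde}
u_t=\Delta u+f(x,u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^2$. We assume that $f$ is Lipschitz and equals
$-u$ for large $|u|$, so that there is a compact global attractor, and we ask
whether (\ref{pde}) must have an inertial manifold. We prove that the answer is no.
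Specifically, we construct a simply connected domain with $C^\infty$ boundary and
two nonlinearities on it. The first is Lipschitz, and its attractor lies in no
Lipschitz graph over a finite-dimensional subspace of $L^2(\Omega)$
(Theorem \ref{thmLip}). The second is of class $C^{1,1}$, and its attractor lies in
no finite-dimensional positively invariant $C^1$ manifold (Theorem \ref{thmC1}).

Inertial manifolds were introduced by Foias, Sell \& Temam \cite{FST}. Their theorem
gives one for every Lipschitz nonlinearity, provided that the Laplacian has
arbitrarily large spectral gaps. This holds on an interval, so two is the lowest
dimension in which our results could be true; for one-dimensional equations with
gradient terms see \cite{KZ} and \cite{Kuk}. In the plane the mean gap is bounded,
and Zelik \cite{Z1}, \cite{Z2} records as an open problem whether large gaps exist
for general domains. For scalar equations, moreover, large gaps are not the only
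route to existence. The spatial averaging method of Mallet-Paret \& Sell \cite{MPS}
gives inertial manifolds for smooth $f$ on every rectangle and on the cube; see also
\cite{Kwe} and \cite{KLSZ}.

In the negative direction, Mallet-Paret, Sell \& Shao \cite{MPSS} excluded
\emph{normally hyperbolic} inertial manifolds for a scalar equation in dimension
four, and Romanov \cite{R3} studied such obstructions in dimension three. Examples
that do not assume normal hyperbolicity were given for abstract equations in
\cite{R1} and \cite{EKZ}, for a nonlocal equation in \cite{R2}, and for a system with
advection in \cite{KZ}. They use linearizations with non-real eigenvalues, or
periodic orbits for which Floquet theory fails. Equation (\ref{pde}) has neither,
since it is a gradient system with self-adjoint linearizations.

Our obstruction is instead a supply of exact double eigenvalues. We construct
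$\Omega$ and a bounded sequence of potentials $U_j$ such that the $j$-th and
$(j+1)$-st eigenvalues of $-\Delta+U_j$ coincide for \emph{every} large $j$
(Theorem \ref{thmGap}). The domain contains two pairs of crossing beams, which carry
quasimodes whose energies have bounded gaps. Raising the potential on one pair and
lowering it on the other makes any given gap extremely small. The main point is to
close this gap exactly, although nothing is known about the other eigenfunctions of
nearby energy. We do this with approximate point potentials, an inertia count and
Brouwer's theorem.

Several ingredients come from earlier work. Billiards conjugate to a rigid rotation
were proposed by Treschev \cite{Tre}; see also \cite{WZ}. We need such a conjugacy
only on an annulus and in the smooth category, and we include a proof. The passage
from invariant tori to quasimodes is classical \cite{KR}, \cite{Laz}, \cite{MF}.
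Prescribing the linearization first and the nonlinearity afterwards is a familiar
step in realization theorems \cite{Pol}. Driving a difference of solutions to high
modes is the strategy of \cite{EKZ}, and climbing a spectrum through eigenvalue
intersections is used in quantum control \cite{BGRS}. Comparing tangent spaces at
different equilibria follows \cite{MPSS} and \cite{R1}.

We remark on the limits of these results. The domain is specially constructed, and
we do not produce a single nonlinearity of class $C^2$ without an inertial manifold.
For $C^\infty$ nonlinearities we prove only that the dimension of a normally
hyperbolic inertial manifold admits no bound in terms of the $C^2$ norm
(Corollary \ref{corSmooth}).

The paper is arranged as follows. In Section 2 we construct the domain and its
quasimodes, and in Section 3 we close the spectral gaps. In Section 4 we fix the
setting for the PDE and realize curves of potentials by curves of equilibria.
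Sections 5 and 6 treat Lipschitz and $C^1$ manifolds, respectively. The appendix
inverts an Abel transform needed in Section 2.

\section{Construction of the domain}

Fix $\beta=\pi(\sqrt5-1)/2$. Since $\beta/2\pi$ is a quadratic irrational,
$|e^{in\beta}-1|\ge c/|n|$ for $n\ne0$, and any $n$ consecutive multiples of $\beta$
are $C/n$-dense modulo $2\pi$. We write $\T=\R/2\pi\Z$. In this section $(x,y)$ are
Cartesian coordinates in the plane.

\subsection{Mirrors with an annulus of rigid rotation}

Consider the billiard between the mirrors $y=\pm(1-q(x))$, for small $|x|$. A ray
leaving the upper mirror at abscissa $x$ in the direction $(\xi,-\sqrt{1-\xi^2})$ is
recorded by $(x,p)$, where $p=\xi+q'(x)\sqrt{1-\xi^2}$. Let $x'$ be the abscissa at
which it meets $y=0$, and put $G(x,p)=(x',\xi)$ and $R(x,p)=(x,-p)$. We identify the
two mirrors by $y\mapsto-y$. By this symmetry and time reversal, the billiard map is
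$T=RG^{-1}RG$. If $S$ is the length of the chord, then
\begin{equation}\label{exact}
T^*(p\,dx)-p\,dx=dS .
\end{equation}

We rescale by $(x,p,x',\xi)=\eps(X,P,X',\Xi)$ and $q(x)=\eps^2Q(x/\eps)$. Then $G$
becomes the map $(X,P)\mapsto(X',\Xi)$ defined by
\begin{equation}\label{G}
P=\Xi+Q'(X)\sqrt{1-\eps^2\Xi^2},\qquad
X'=X+\frac{(1-\eps^2Q(X))\,\Xi}{\sqrt{1-\eps^2\Xi^2}} .
\end{equation}
Let $s_0=\sin(\beta/2)$, $c_0=\cos(\beta/2)$, $Q_0(X)=s_0^2X^2/2$, and
\[
K_0(\theta,r)=r\,(\cos\theta,\ s_0c_0\sin\theta),\qquad
K_0'(\theta,r)=r\,\big(c_0\cos(\theta-\tfrac\beta2),\ s_0\sin(\theta-\tfrac\beta2)\big).
\]
For $\eps=0$ and $Q=Q_0$ the map $G$ is linear, and $G\circ K_0=K_0'$.

We use Hamilton's implicit function theorem \cite[Part III, Theorem 3.3.1]{Ham}. Let
$\Phi(\eps,g)$ be a smooth tame map between tame Fr\'echet spaces with
$\Phi(0,g_0)=0$. Suppose that near $(0,g_0)$ there are smooth tame maps $\Psi$, linear
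in $h$, and $\mathcal B$, bilinear in its last two arguments, such that
\[
D_g\Phi(\eps,g)\,\Psi(\eps,g)h=h+\mathcal B(\eps,g)\{\Phi(\eps,g),h\}.
\]
Then $\Phi(\eps,g)=0$ has a solution $g(\eps)$ for small $\eps$, and $g(\eps)\to g_0$
as $\eps\to0$.

\begin{lemma}\label{mirror}
For small $\eps>0$ there are a smooth function $Q$ on $[-4,4]$ and smooth embeddings
$K,K'$ of $\T\times[3/2,2]$ in $\R^2$ such that
\[
G\circ K=K',\qquad T(K(\theta,r))=K(\theta-\beta,r).
\]
Moreover, $(Q,K,K')\to(Q_0,K_0,K_0')$ in $C^\infty$ as $\eps\to0$.
\end{lemma}
\paragraph{Proof.}
The second identity follows from the first if we impose the symmetries
\begin{equation}\label{sym}
K(-\theta,r)=RK(\theta,r),\qquad K'(\beta-\theta,r)=RK'(\theta,r).
\end{equation}
Let $\zeta(X,P)$ be smooth, with $\zeta(K_0(\theta,r))=0$ for $r\le9/8$ and
$\zeta(K_0(\theta,r))=1$ for $r\ge5/4$. We replace $\eps$ by $\eps\zeta(X,P)$ in
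(\ref{G}). For $K$ near $K_0$ this changes nothing where $r\ge3/2$.

We solve $\Phi:=G\circ K-K'=0$ on $\T\times[1,2]$. The unknown $Q-Q_0$ is a smooth
function on $[1,2]$ which is flat at $1$, that is, vanishes there to infinite order.
We extend it by zero to the left, and by a fixed tame extension operator to the
right. The unknowns $K-K_0$ and $K'-K_0'$ are smooth and flat at $r=1$. They are
subject to (\ref{sym}) and to the normalization $X(0,r)=r$, where $X(\theta,r)$
denotes the first component of $K$. These conditions define tame direct summands of
spaces of smooth functions. Near $K_0$ we have $X(\theta,r)\le r$, and $\Phi$ is a
smooth tame map into the functions that are flat at $r=1$.

Write variations as $\delta K=DK\,\eta$ and $\delta K'=DK'\,\eta'$, where
$\eta=(\eta^\theta,\eta^r)$ and $D$ is the derivative in $(\theta,r)$. The constraints
say that $\eta^\theta$ is odd and $\eta^r$ is even about $\theta=0$, that the
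components of $\eta'$ have the same parities about $\theta=\beta/2$, and that
$\eta^r(0,r)=0$. By the chain rule,
\[
\delta\Phi=(\partial_QG\,\delta Q)\circ K+DK'\,(\eta-\eta')+(D\Phi)\,\eta .
\]
The last term is an error of the permitted bilinear form. It therefore suffices to
solve, with tame estimates,
\begin{equation}\label{lin}
\eta-\eta'=(DK')^{-1}\big(h-(\partial_QG\,\delta Q)\circ K\big).
\end{equation}

Let $g$ be one component of the right side, with Fourier coefficients $g_n(r)$.
Define the corresponding components of $\eta'$ and $\eta$ by
\[
\eta'_0=0,\qquad \eta'_n=\frac{g_n\mp g_{-n}}{e^{in\beta}-1}\quad(n\neq0),\qquad
\eta=g+\eta',
\]
taking the upper sign for the $r$-component and the lower sign for the
$\theta$-component. Then $\eta'_{-n}=\pm e^{in\beta}\eta'_n$ and $\eta_{-n}=\pm\eta_n$
for $n\ne0$. So the parities are correct, provided that the $\theta$-component of
the right side has mean zero. Adding one function of $r$ to both $\eta^r$ and
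$\eta'^r$ gives $\eta^r(0,r)=0$. These operations are tame by the Diophantine
property of $\beta$.

It remains to choose $\delta Q$ so that this mean vanishes. The condition has the form
\[
\int_\T\big(a\,\delta Q'(X)+b\,\delta Q(X)\big)\,d\theta=\bar h(r),
\]
where $\bar h$ is flat at $1$, and $a,b$ are smooth tame functions of $\eps$ and the
unknowns. At the unperturbed solution, (\ref{G}) gives
$a=-\cos\theta/(s_0c_0r)$. Hence $a(0,r)\ne0$ nearby, and Lemma \ref{abel} supplies
a smooth tame solution operator. Hamilton's theorem now applies.
\qed

\subsection{The domain and its quasimodes}

Fix a small $\eps$ and the mirrors of Lemma \ref{mirror}. The rays of the annulus
stay in $|x|<5\eps/2$. We call $\{|x|\le3\eps,\ |y|\le1-q(x)\}$ a \emph{beam}, and its
union with its reflection in the diagonal a \emph{cross}. We complete the four
mirrors at the ends of a cross to a smooth chamber containing the cross, and join two
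disjoint translates of this chamber by a corridor away from the mirrors. The result is
a bounded, simply connected domain $\Omega$ with $C^\infty$ boundary. Its closure
contains two disjoint crosses $B_+$ and $B_-$.

This domain is fixed for the rest of the paper. We write $\h=L^2(\Omega)$, with norm
$|\cdot|$ and inner product $(\cdot,\cdot)$, and $\V=C^2(\Ob)$, with norm $\|\cdot\|$.

\begin{prop}\label{quasi}
There are $C_0>0$ and a set $\Sigma\subset(1,\infty)$, meeting $[t,t+C_0]$ for all
large $t$, with the following property. For $\mu\in\Sigma$ and $B\in\{B_+,B_-\}$
there are real functions $\psi_1,\psi_2\in C^\infty(\Ob)$, supported in $B$ and
satisfying the Neumann condition, such that
\begin{equation}\label{qm}
\|\psi_i\|\le\mu^C,\qquad |(\Delta+\mu)\psi_i|=O(\mu^{-\infty}),\qquad
\big|(\psi_1\partial\psi_2-\psi_2\partial\psi_1)(z)\big|\ge1 .
\end{equation}
Here $\partial$ is one of the two coordinate derivatives, and the point $z$ tends to
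the center of $B$ as $\mu\to\infty$.
\end{prop}
\paragraph{Proof.}
We return to the unscaled variables and write
$K^*(p\,dx)=\omega_\theta\,d\theta+\omega_r\,dr$. Averaging the $dr$-component of
(\ref{exact}) over $\theta$ shows that the mean chord length
$L=\frac1{2\pi}\int S\,d\theta$ is independent of $r$. The action
$I(r)=\int\omega_\theta\,d\theta$ is, up to sign, the area enclosed by the curve
$K(\cdot,r)$, so it is strictly monotone. For the phase
$\varphi(\theta)=\int_0^\theta\omega_\theta$, the $d\theta$-component of (\ref{exact})
gives
\begin{equation}\label{phase}
\varphi(\theta)+S(\theta)=\varphi(\theta-\beta)+L+\beta I(r)/2\pi ,
\end{equation}
where the constant is found by averaging.

The rays leaving the upper mirror along $K(\cdot,r)$, continued slightly beyond both
mirrors, form a Lagrangian cylinder $\Lambda_r\subset T^*\R^2$. Its coordinates are
$\theta$ and the arclength $t$, and its closed cycle has Maslov index $\pm2$. Suppose
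that $k$ is large and
\begin{equation}\label{BS1}
kI(r)=2\pi(n+\tfrac12),\qquad n\in\Z .
\end{equation}
Then Maslov's canonical operator $\mathcal K$ is defined on $\Lambda_r$, with the
density $d\theta\,dt$. We use its standard properties \cite{MF}, \cite{Dui}, which
hold uniformly in $r$.
\begin{itemize}
\item[(a)] Each derivative of $\mathcal Ka$ is bounded by a power of $k$, and is
$O(k^{-\infty})$ away from the rays. Off the caustic, $\mathcal Ka$ is a sum of WKB
waves, one for each ray through the point.
\item[(b)] $(-\Delta-k^2)\mathcal Ka\sim-2ik\,\mathcal K(\partial_ta+k^{-1}D_1a+\cdots)$,
where the $D_l$ are differential operators.
\item[(c)] On a curve transversal to the rays, the normal derivative of $\mathcal Ka$
is given by the canonical operator of the induced curve in phase space. Its amplitude
has an expansion in $k^{-1}$. The leading term is $\pm ika$ times a positive function
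of the induced point, the sign being that of the normal component of the ray.
\end{itemize}
Both mirrors induce the curve $K(\cdot,r)$. By (\ref{phase}), the ray labeled $\theta$
arrives at the point labeled $\theta-\beta$, and the two traces differ by the constant
phase $k(L+\beta I/2\pi)+\pi m_0/2$. The Maslov integer $m_0$ is independent of $r$ by
continuity. In view of (\ref{BS1}), this phase is trivial when
\begin{equation}\label{BS2}
kL+\beta(n+\tfrac12)+\pi m_0/2\in2\pi\Z .
\end{equation}

Assume (\ref{BS1}) and (\ref{BS2}). We look for
\[
\psi(x,y)=(\mathcal Ka)(x,y)+(\mathcal Ka)(x,-y),\qquad
a\sim1+\sum_{l\ge1}k^{-l}a_l,\qquad \mu\sim k^2+\sum_{l\ge1}k^{1-l}\mu_l .
\]
By (b) and (c), the equation $(\Delta+\mu)\psi=0$ and the Neumann condition on both
mirrors hold to leading order. At order $l$ they read
\[
\partial_ta_l=\tfrac i2\mu_l+b_l,\qquad
a_l(\theta-\beta,0)-a_l(\theta,S(\theta))=b_l'(\theta),
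\]
where $b_l,b_l'$ are determined by the earlier terms. Integration in $t$ reduces this to
\[
a_l(\theta-\beta,0)-a_l(\theta,0)=\tfrac i2\mu_lS(\theta)+b_l''(\theta).
\]
Since $L\neq0$, we may choose $\mu_l$ so that the right side has mean zero. The
equation then has a smooth solution because $\beta$ is Diophantine. We sum the series
by Borel's lemma, cut off inside the beam, and remove the remaining boundary error by
a correction of size $O(k^{-\infty})$. This gives $(\Delta+\mu)\psi=O(k^{-\infty})$ and
$\mu=k^2+O(1)$.

The curve $K'(\cdot,r)$ meets $\{x'=0\}$ at exactly two points, transversally. So the
origin lies on two rays and is not on the caustic. By (a), the function
$z\mapsto\psi(z/k)$ on the unit disk is within $O(1/k)$, in $C^1$, of a sum of four
plane waves. Their directions are distinct and close to the $y$-axis, and their
coefficients are bounded above and away from zero. In particular $|\psi|\ge c/k$.
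Self-adjointness then gives $\operatorname{Im}\mu=O(k^{-\infty})$, and we replace $\mu$
by its real part.

Let $\psi_1$ be whichever of $\operatorname{Re}\psi$, $\operatorname{Im}\psi$ has the
larger $L^2$ norm on the disk of radius $1/k$, and put $\psi_2(x,y)=\psi_1(y,x)$. Along
any sequence $k\to\infty$, a subsequence of the rescaled pairs converges in $C^1$ to
two nonzero sums of plane waves with disjoint sets of directions. These limits are
real analytic and linearly independent, so their Wronskians in $x$ and $y$ do not both
vanish identically. Hence the last quantity in (\ref{qm}) is at least $ck$, for some
$\partial$ and some point $z$ within $1/k$ of the origin.

Finally, let $\Sigma$ be the set of large $\mu$ so obtained. Given a large $k_0$,
there are at least $ck_0$ consecutive integers $n$ for which (\ref{BS1}) has a solution
$r\in[3/2,2]$ whenever $|k-k_0|\le1$. For one of them, (\ref{BS2}) has a solution with
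$|k-k_0|\le C/k_0$. Thus $\mu=k_0^2+O(1)$, and $\Sigma$ has bounded gaps.
\qed

\section{Closing the spectral gaps}

For $V\in\V$ let $H_V=-\Delta+V$ with the Neumann condition, and let
$\lambda_1(V)\le\lambda_2(V)\le\cdots$ be its eigenvalues. By Weyl's law,
$\lambda_j(V)$ is comparable to $j$ for large $j$, uniformly on bounded subsets of
$\V$. The \emph{index} of a symmetric form is the number of its negative eigenvalues.
We recall that if a symmetric block matrix has an invertible diagonal block, then its
index is the sum of the indices of that block and of the Schur complement, and its
nullity is that of the Schur complement.

\subsection{Closing a single gap}

\begin{lemma}\label{close}
Let $V$ belong to a fixed bounded subset of $\V$, and suppose that $V$ equals a
constant $v$ on $B_+$ or on $B_-$. Suppose that
\[
\lambda:=\tfrac12\big(\lambda_j(V)+\lambda_{j+1}(V)\big)\in\Sigma+v .
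\]
If $j$ is sufficiently large, there is $W\in C^\infty(\Ob)$ with $\|W\|\le j^{-2}$ and
$\lambda_j(V+W)=\lambda_{j+1}(V+W)$.
\end{lemma}
\paragraph{Proof.}
We use two parameters $\delta=j^{-N_1}$ and $\kappa=j^{-N_2}$, which are fixed at the
end. Exponents written $C$ do not depend on $N_1$ or $N_2$.

\medskip\noindent\emph{Step 1: a basis.}
The functions of Proposition \ref{quasi} satisfy
$|(H_V-\lambda)\psi_i|=O(j^{-\infty})$. By (\ref{qm}) and the interpolation inequality
$\|g\|_{C^1}\le C|g|^{1/3}\|g\|^{2/3}$, we have $|\psi_i|\ge j^{-C}$. So $\lambda$ is
within $O(j^{-\infty})$ of the spectrum. As it is the midpoint of two consecutive
eigenvalues,
\begin{equation}\label{tiny}
\lambda_j(V),\ \lambda_{j+1}(V)=\lambda+O(j^{-\infty}).
\end{equation}

Let $Z$ be the span of the eigenfunctions with eigenvalue at most $\lambda+1$, let
$\Pi$ be the orthogonal projection onto $Z$, and write $\dim Z=n+2=O(j)$. Elliptic
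regularity gives $\|u\|_{C^3}\le j^C|u|$ on $Z$. We have
$\Pi\psi_i-\psi_i=O(j^{-\infty})$ in $\h$, and hence in $C^1$. By (\ref{qm}), the span
of $\Pi\psi_1,\Pi\psi_2$ therefore contains functions $\phi_1,\phi_2$ with
\[
(\phi_1,\partial\phi_1)(z)=(1,0),\quad(\phi_2,\partial\phi_2)(z)=(0,1),\quad
|\phi_i|\le j^C,\quad|(H_V-\lambda)\phi_i|=O(j^{-\infty}).
\]
Let $Z_0=\{u\in Z:u(z)=\partial u(z)=0\}$, which has dimension $n$. Choose
$z_1,\dots,z_n\in\Ob$ to maximize the absolute value of the evaluation determinant of a
basis of $Z_0$. By Cramer's rule, the functions $\ell_a\in Z_0$ with
$\ell_a(z_b)=\delta_{ab}$ are bounded by $1$. Thus
$\phi_1,\phi_2,\ell_1,\dots,\ell_n$ is a basis of $Z$ whose elements have $C^3$ norm at
most $j^C$. We write all forms on $Z$ as matrices in this basis. Let $D$ be the matrix
of $((H_V-\lambda)\cdot,\cdot)$ and $D_0$ its $Z_0$-block. All entries of $D$ outside
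this block are $O(j^{-\infty})$.

\medskip\noindent\emph{Step 2: fixing the index.}
We claim that there is a diagonal matrix $\operatorname{diag}(t_a)$, with $|t_a|\le2$,
such that
\begin{equation}\label{index}
M_0:=\kappa^{-1}D_0+\operatorname{diag}(t_a)\ \text{ has index }j-1,
\text{ and }M_0^{-1}\text{ has norm at most }4n(n+1).
\end{equation}
For $0\le m\le n$, let $J_m$ be the diagonal matrix whose first $m$ entries are $1$ and
whose other entries are $-1$. The matrices $\kappa^{-1}D_0+J_m$ have $n(n+1)$
eigenvalues in all. So there is $\tau\in[-1/2,1/2]$ for which all the matrices
$\kappa^{-1}D_0+J_m+\tau$ satisfy the bound on the inverse in (\ref{index}).

The span of the first $j+1$ eigenfunctions meets $Z_0$ in a subspace of dimension at
least $j-1$. By (\ref{tiny}), $D_0\le O(j^{-\infty})$ on this subspace. Hence the index
for $m=0$ is at least $j-1$. Similarly, $D_0\ge-O(j^{-\infty})$ on the elements of
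$Z_0$ orthogonal to the first $j-1$ eigenfunctions. Hence the index for $m=n$ is at
most $j-1$. Consecutive matrices differ by rank one, so their indices differ by at most
one. Some $m$ therefore gives index exactly $j-1$.

\medskip\noindent\emph{Step 3: three controls at $z$.}
For $c=(c_1,c_2,c_3)\in\R^3$ define
\[
\Theta_c(g)=\sum_{a=1}^nt_a\,g(z_a)+c_1g(z)+c_2\partial g(z)+\tfrac12c_3\partial^2g(z),
\]
and let $M(c)$ be the sum of $\kappa^{-1}D$ and the matrix of
$(u,u')\mapsto\Theta_c(uu')$. A product of two elements of $Z_0$ vanishes at $z$
together with its first two $\partial$-derivatives. So the $Z_0$-block of $M(c)$ is
$M_0$ for every $c$. By the product rule, the only entries that depend on $c$ are those
in the positions $(\phi_1,\phi_1)$, $(\phi_1,\phi_2)$, $(\phi_2,\phi_2)$,
$(\phi_1,\ell_a)$ and their transposes. Their $c$-dependent parts are, in this order,
\[
c_1+c_3\partial^2\phi_1(z),\qquad c_2+\tfrac12c_3\partial^2\phi_2(z),\qquad c_3,\qquad
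\tfrac12c_3\partial^2\ell_a(z).
\]
The Schur complement of $M_0$ in $M(c)$ thus has the form
\[
\Gamma(c)=\begin{pmatrix}c_1+p_2(c_3)&c_2+p_1(c_3)\\ c_2+p_1(c_3)&c_3+p_0\end{pmatrix},
\]
where $p_i$ is a polynomial of degree at most $i$. Its coefficients are bounded by
$j^C$, by (\ref{index}). So $\Gamma$ is a homeomorphism of $\R^3$ onto the symmetric
$2\times2$ matrices, and the preimage $\mathcal C$ of the closed unit ball lies in a
ball of radius $j^C$.

\medskip\noindent\emph{Step 4: smooth potentials.}
For $y\in\Ob$, let $b_y\ge0$ be a standard bump of radius $\delta$ centered at $y$,
normalized by $\int_\Omega b_y=1$. For $c\in\mathcal C$ put
\[
W_c=\kappa\Big(\sum_at_ab_{z_a}+c_1b_z-c_2\partial b_z+\tfrac12c_3\partial^2b_z\Big).
\]
Then $\|W_c\|\le\kappa\delta^{-6}j^C$. The point $z$ is far from $\partial\Omega$, so we
may integrate by parts. For basis elements $u,u'$ we obtain
$\kappa^{-1}(W_cu,u')=\Theta_c(uu')+O(\delta j^C)$.

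If $\|W_c\|\le1/2$, the $Z^\perp$-block of $H_{V+W_c}-\lambda$ is at least $1/2$. Let
$\kappa\tilde M(c)$ be its Schur complement. Then $\tilde M(c)$ is continuous in $c$,
has the same index and nullity as $H_{V+W_c}-\lambda$, and satisfies
\[
\tilde M(c)=M(c)+O\big(j^C(\delta+\kappa\delta^{-12})\big).
\]
We now fix $N_1$ large, and then $N_2$ larger. For all $c\in\mathcal C$ we then have
$\|W_c\|\le j^{-2}$, the $Z_0$-block of $\tilde M(c)$ is invertible with index $j-1$,
and its Schur complement $\tilde\Gamma(c)$ is within distance $1$ of $\Gamma(c)$.

The continuous map $Y\mapsto Y-\tilde\Gamma(\Gamma^{-1}Y)$ takes the closed unit ball
into itself. By Brouwer's theorem it has a fixed point, which gives $c\in\mathcal C$
with $\tilde\Gamma(c)=0$. For this $c$, the operator $H_{V+W_c}-\lambda$ has index
$j-1$ and nullity $2$.
\qed

\subsection{Closing every high gap}

\begin{thm}\label{thmGap}
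Let $V_s$, $0\le s\le C_0$, be a continuous path in $\V$ with $V_s=\pm s$ on $B_\pm$.
Then there is $j_0$ such that for every $j\ge j_0$ there are $s_j\in[0,C_0]$ and
$U_j\in V_{s_j}+C^\infty(\Ob)$ with
\[
\|U_j-V_{s_j}\|\le j^{-2},\qquad\lambda_j(U_j)=\lambda_{j+1}(U_j).
\]
\end{thm}
\paragraph{Proof.}
Let $m(s)=\frac12(\lambda_j(V_s)+\lambda_{j+1}(V_s))$. For large $j$, choose
$\mu_\pm\in\Sigma$ with
\[
m(0)-C_0\le\mu_+\le m(0)\le\mu_-\le m(0)+C_0 .
\]
The inequalities $\mu_++s\le m(s)\le\mu_--s$ hold at $s=0$, and they cannot both hold
strictly at $s=C_0$. So one of them is an equality at some $s_j$, and
Lemma \ref{close} applies to $V_{s_j}$.
\qed

\medskip
We fix $\chi\in C^\infty(\Ob)$ with $\chi=\pm1$ on $B_\pm$. The path $V_s=s\chi$ then
satisfies the hypothesis of the theorem.

\section{The PDE}

From now on $x$ denotes a point of $\Ob$. We call $f:\Ob\times\R\to\R$
\emph{admissible} if it is Lipschitz and $f(x,u)=-u$ for large $|u|$. For such $f$,
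equation (\ref{pde}) generates a semi-group $S(t)$ of Lipschitz maps of $\h$. It has a
compact connected global attractor $\A$, which is the union of all bounded complete
trajectories (see \cite{Tem}).

\begin{defn}
An inertial manifold is a positively invariant set
$\M=\{p+\Phi(p):p\in P\h\}$ which attracts bounded sets exponentially. Here $P$ is a
bounded projection of finite rank, and $\Phi:P\h\to\ker P$ is Lipschitz.
\end{defn}

We do not require $P$ to be a spectral projection. An inertial manifold contains $\A$,
so its existence implies that
\begin{equation}\label{cone}
|a-b|\le C\,|P(a-b)|\qquad\text{for all }a,b\in\A .
\end{equation}
We contradict (\ref{cone}) in Section 5. In Section 6 we shall need the following lemma.

\begin{lemma}\label{curve}
Let $\sigma\mapsto V_\sigma$ be a Lipschitz curve from $[0,1]$ to $\V$, and let
$n\ge1$. There is an admissible $f\in C^{1,1}(\Ob\times\R)$ with two properties:
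\begin{itemize}
\item[(a)] equation (\ref{pde}) has a continuous curve of equilibria $u_\sigma$ with
$f_u(\cdot,u_\sigma)=\lambda_1(V_\sigma)-V_\sigma$;
\item[(b)] $\A$ contains a ball in an $n$-dimensional affine subspace.
\end{itemize}
The support and the $C^{1,1}$ norm of $f+u$ are bounded in terms of $n$,
$\sup\|V_\sigma\|$ and the Lipschitz constant of the curve. If $V_\sigma(x)$ is smooth
in $(\sigma,x)$ and independent of $\sigma$ near each end, then $f$ is smooth.
\end{lemma}
\paragraph{Proof.}
Extend the curve to $\R$ by its end values. Let $\varphi_\sigma>0$ be the normalized
first eigenfunction of $H_{V_\sigma}$. Bounded subsets of $\V$ are precompact in
$C^1(\Ob)$. So $\varphi_\sigma$ and $\lambda_2(V_\sigma)-\lambda_1(V_\sigma)$ have
uniform positive lower bounds, and $\sigma\mapsto\varphi_\sigma$ is Lipschitz into
$\V$. Put $u_\sigma=\int_0^\sigma\varphi_\tau\,d\tau$. Then
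$(x,\sigma)\mapsto(x,u_\sigma(x))$ is a diffeomorphism of $\Ob\times\R$ which is locally
$C^{1,1}$, and we may define
\[
f(x,u_\sigma(x))=-\Delta u_\sigma(x)
=\int_0^\sigma\big(\lambda_1(V_\tau)-V_\tau(x)\big)\varphi_\tau(x)\,d\tau .
\]
This function is locally $C^{1,1}$, and differentiation in $\sigma$ gives (a).

We now modify $f$ by smooth cutoffs, away from the range of the $u_\sigma$ with
$0\le\sigma\le1$. We arrange that $f=-u$ for large $|u|$, and that $f=\Lambda(u-b)$
for $|u-b|\le1$, where $b$ is a large constant and $\Lambda>\lambda_n(0)$. If $w$ is a
small combination of the first $n$ Neumann eigenfunctions, then $b+w$ lies on a
trajectory that tends to $b$ in backward time. This proves (b). The remaining
statements follow from the formulas.
\qed

\section{Lipschitz inertial manifolds}

\subsection{Steering the linear equation}

Let $\mathcal E\subset\V\times\h$ be the set of pairs $(V,e)$ in which $e$ is a unit
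eigenfunction of $H_V$.

\begin{lemma}\label{steer}
Each $(V,e)\in\mathcal E$ has an open neighborhood $\mathcal O\subset\V\times\h$ with
the following property. Let $(V_1,w_1)\in\mathcal O$ and
$(V_2,e_2)\in\mathcal O\cap\mathcal E$. Then there is a continuous path $V(t)$, with
$\|V(t)-V\|\le1$, $V(0)=V_1$ and $V(t)=V_2$ for $t\ge1$, such that the solution of
\begin{equation}\label{linear}
w_t+H_{V(t)}w=0
\end{equation}
with $w(0)=w_1$ satisfies $w(t)/|w(t)|\to e_2$ as $t\to\infty$.
\end{lemma}
\paragraph{Proof.}
Let $H_Ve=\lambda e$, and let $\Pi$ be the spectral projection of $H_V$ for
$(-\infty,\lambda]$. Let $\Pi_2$ be the nearby spectral projection of $H_{V_2}$ of the
same rank. If $\mathcal O$ is small, then $\Pi_2e_2=e_2$ and $\Pi$ is injective on the
range of $\Pi_2$. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ for $t\le0$ and
$\zeta=1$ for $t\ge1$. For $g\in\Pi\h$ put
\[
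V(t)=V_1+\zeta(t)(V_2-V_1)+\zeta'(t)\,eg .
\]
We solve $\Pi\Pi_2w(1)=e^{-\lambda}\Pi e_2$ for $g$. It holds with $g=0$ when
$V_1=V_2=V$ and $w_1=e_2=e$. At that point the derivative in $g$ has the component
\[
-(e^2g,e')\int_0^1\zeta'(t)\exp\big(-\lambda'(1-t)-\lambda t\big)\,dt
\]
along a unit eigenfunction $e'\in\Pi\h$ with eigenvalue $\lambda'$. The integral is
positive. The form $(e^2g,g)$ is positive definite on $\Pi\h$, because $e$ vanishes on
no open set by unique continuation. So the derivative is invertible, and the implicit
function theorem gives a small $g$ with $\Pi_2w(1)=e^{-\lambda}e_2$. For $t\ge1$, the
rest of $w$ decays strictly faster than its component along $e_2$.
\qed

\subsection{An attractor that is not a Lipschitz graph}

\begin{thm}\label{thmLip}
There is an admissible $f$ such that, for every bounded operator $P$ of finite rank
on $\h$,
\[
\inf_{a,b\in\A,\ a\ne b}\frac{|P(a-b)|}{|a-b|}=0 .
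\]
In particular, equation (\ref{pde}) has no inertial manifold.
\end{thm}
\paragraph{Proof.}
Let $U_j$, $j\ge j_0$, be given by Theorem \ref{thmGap} for the path $s\chi$. For
$j>j_0$, let $\mathcal E_j$ be the set of $(V,e)\in\mathcal E$, taken modulo the sign of
$e$, for which $V$ lies on the segment $[U_{j-1},U_j]$ and $e$ has the eigenvalue
$\lambda_j(V)$. This set is compact, and its fibers over the segment are real projective
spaces. It is therefore connected. Since $\lambda_j(U_j)=\lambda_{j+1}(U_j)$, the sets
$\mathcal E_j$ and $\mathcal E_{j+1}$ have the same fiber over $U_j$.

For $j\ge j_0$, choose a unit eigenfunction $e_j$ for $\lambda_j(U_j)$. By
connectedness, $(U_{j-1},e_{j-1})$ is joined to $(U_j,e_j)$ by a finite chain in
$\mathcal E_j$ whose consecutive points lie, up to sign, in a common neighborhood from
Lemma \ref{steer}. For $t\le0$ we put $V(t)=U_{j_0}$ and
$w(t)=\exp(-\lambda_{j_0}(U_{j_0})t)\,e_{j_0}$. We then apply Lemma \ref{steer} along
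each chain in turn, waiting after each step until $w/|w|$ is close enough to its target.
Each step takes time at least one. We obtain a bounded continuous path $V:\R\to\V$, a
solution $w$ of (\ref{linear}), and times $t_j$ at which $w/|w|$ is within $1/j$ of
$\pm e_j$. The $U_j$ are bounded and $\lambda_j(U_j)\to\infty$, so $e_j\to0$ weakly.
Hence
\begin{equation}\label{weak}
w(t_j)/|w(t_j)|\to0\quad\text{weakly in }\h .
\end{equation}

Adding a bounded continuous function of $t$ to $V(t)$ does not change $w/|w|$. We may
thus assume that $V(t)=V_-$ for $t\le0$, where $\lambda_{j_0}(V_-)<0$, and that
$V(t)\ge1$ for $t\ge1$. Let $\varphi$ be the solution of (\ref{linear}) which for
$t\le0$ is $\exp(-\lambda_1(V_-)t)$ times the positive first eigenfunction. By the
maximum principle and parabolic smoothing, $\varphi>0$ on $\R\times\Ob$ and
$\|\varphi(t)\|_{C^1}\le Ce^{-c|t|}$. Put
\[
u(t)=\int_{-\infty}^t\varphi\,d\tau,\qquad F(t)=-\int_{-\infty}^tV\varphi\,d\tau .
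\]
Then $u_t-\Delta u=F$. Both $u(t)$ and $F(t)$ are bounded in $C^1(\Ob)$, and converge
there to limits $u_\infty$ and $F_\infty$ as $t\to\infty$.

Since $u_t>0$, the formula $f(x,u(t,x))=F(t,x)$ defines a $C^1$ function on the region
$0<u<u_\infty(x)$. Its derivatives
\[
f_u=-V,\qquad \nabla_xf=\nabla F+V\nabla u
\]
are bounded, and $f(x,u)=-V_-(x)u$ for $0<u\le u(0,x)$. We extend $f$ by this last
formula for $u\le0$, and by $F_\infty(x)$ for $u\ge u_\infty(x)$. After a cutoff at
large $|u|$, the function $f$ is admissible. The solution $u(t)$ is a bounded complete
trajectory, so it lies in $\A$.

For small $h$ and $t\le-1$, the function $u+hw$ takes values in the region where $f$ is
linear. It solves (\ref{pde}) there and tends to zero as $t\to-\infty$. Its forward
continuation $u^h$ therefore also lies in $\A$. On $[-1,t_j]$ the graph of $u$ stays in a
compact part of the region where $f$ is $C^1$, and the linearization along $u$ is
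(\ref{linear}). So $(u^h(t_j)-u(t_j))/h\to w(t_j)$ as $h\to0$. The infimum in the
theorem is thus at most $|Pw(t_j)|/|w(t_j)|$, which tends to zero by (\ref{weak}).
\qed

\section{$C^1$ inertial manifolds}

We now arrange that the tangent spaces of an invariant manifold follow a curve of
potentials through all the $U_j$. We must prevent other eigenvalue crossings on this
curve, and force the tangent space at $U_j$ to consist of whole eigenspaces.

\subsection{Generic segments and corners}

Let $\V_0=\{W\in\V:W=0\text{ on }B_+\cup B_-\}$. The first lemma is a form of the
non-crossing rule; compare \cite{Tey}.

\begin{lemma}\label{simple}
Let $\mathcal Y$ be $\V$ or $\V_0$, and let $V',V''\in\V$. For $V$ in a residual subset
of $V''+\mathcal Y$, all the potentials $V'+t(V-V')$ with $0<t\le1$ have simple
spectrum.
\end{lemma}
\paragraph{Proof.}
For $m\ge2$, let $\mathcal D_{i,m}$ be the set of potentials for which
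$\lambda_i=\dots=\lambda_{i+m-1}$ is an eigenvalue of multiplicity exactly $m$. Near a
point of this set, the operator on the corresponding spectral subspace is represented by
a smooth symmetric matrix $(M_{ab})$. The functions $M_{11}-M_{22}$ and $M_{12}$ vanish
on $\mathcal D_{i,m}$. Their differentials at the given point are integration against
$e_1^2-e_2^2$ and $e_1e_2$, where $e_1,e_2$ are orthonormal eigenfunctions. A nontrivial
combination of these is a product of two nonzero eigenfunctions, so it vanishes on no
open set. The two differentials are therefore independent on $\mathcal Y$.

Since $\V$ is separable, the potentials with a multiple eigenvalue are covered by
countably many submanifolds of codimension two, each transversal to $\mathcal Y$. The
pairs $(t,V)$ for which $V'+t(V-V')$ lies in one of them, with $t>0$, form a submanifold
of codimension two. Its projection to $V$ is Fredholm of index $-1$, and so has meager
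image by the Sard--Smale theorem \cite{Sma}.
\qed

\medskip
Call a finite-dimensional subspace $E$ \emph{full} for $V$ if it is a sum of whole
eigenspaces of $H_V$. Its \emph{index set} is the set of $i$ for which the eigenspace of
$\lambda_i(V)$ lies in $E$. If $V_\sigma$ and $E_\sigma$ are continuous on an interval
and each $E_\sigma$ is full for $V_\sigma$, then the index set is constant. Indeed, near
$\sigma_0$ the spectral subspace with the index set of $E_{\sigma_0}$ is close to
$E_\sigma$, and two commuting orthogonal projections at distance less than one are
equal.

\begin{lemma}\label{corner}
Let $U\in\V$. For $A$ in a residual subset of $\V$, and $A'$ in a residual subset
depending on $A$, the following holds. Put $V_t=U-tA$ for $t\le0$ and $V_t=U+tA'$ for
$t\ge0$. If $E_t$ is a continuous family of finite-dimensional subspaces, defined near
$t=0$ and invariant under $H_{V_t}$, then $E_0$ is full for $U$.
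\end{lemma}
\paragraph{Proof.}
For an eigenspace $Z$ of $H_U$, let $A_Z$ be the compression to $Z$ of multiplication by
$A$. The set of $A$ for which $A_Z$ has simple spectrum is open. It is also dense: if
$e,e'$ are orthonormal eigenvectors for one eigenvalue of $A_Z$, then adding a small
multiple of $ee'$ to $A$ splits that eigenvalue, since $\int(ee')^2>0$. Given such an
$A$, for $A'$ in an open dense set all entries of $A'_Z$ in the eigenbasis of $A_Z$ are
nonzero. Then only $0$ and $Z$ are invariant under both $A_Z$ and $A'_Z$. We require this
for all $Z$. By Lemma \ref{simple}, we may also require that $V_t$ have simple spectrum
for $0<|t|\le1$.

For $t>0$, the space $E_t$ is then full, with a constant index set. By Rellich's theorem
\cite[Chapter VII]{Kat}, the eigenfunctions spanning it extend analytically to $t=0$.
Each limit lies in some $Z$ and is an eigenvector of $A'_Z$. Thus $E_0$ is the sum of the
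spaces $E_0\cap Z$, and each of these is invariant under $A'_Z$. The same argument for
$t<0$ shows that it is invariant under $A_Z$. So $E_0\cap Z$ is $0$ or $Z$.
\qed

\subsection{An attractor in no invariant $C^1$ manifold}

\begin{thm}\label{thmC1}
There is an admissible $f\in C^{1,1}(\Ob\times\R)$ such that no finite-dimensional,
positively invariant $C^1$ submanifold of $\h$ contains the attractor of (\ref{pde}).
\end{thm}
\paragraph{Proof.}
By Lemma \ref{simple}, we may choose $V'\in\V_0$ and then $V''\in C_0\chi+\V_0$ so that
every potential on the segment $[V',V'']$ has simple spectrum. Parametrize this segment
linearly as $V_s$, $0\le s\le C_0$, and let $j_0$, $s_j$, $U_j$ be given by
Theorem \ref{thmGap}.

For each $j\ge j_0$, consider the closed polygon with successive vertices
\[
V_{s_j},\quad U_j+A_j,\quad U_j,\quad U_j+A_j',\quad V_{s_j}.
\]
By Lemmas \ref{simple} and \ref{corner}, we may choose $\|A_j\|,\|A_j'\|\le j^{-2}$ so
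that the spectrum is simple on this polygon except at $U_j$, and so that the conclusion
of Lemma \ref{corner} holds there. The polygons have lengths $O(j^{-2})$. We insert the
$j$-th polygon into the segment at $V_{s_j}$, taking those with equal $s_j$ in the order
of $j$. The resulting curve has finite length, and each of its points lies on the
segment or on a polygon. We parametrize it proportionally to arclength as
$\tilde V_\sigma$, $0\le\sigma\le1$. Let $f$ and $u_\sigma$ be given by
Lemma \ref{curve} for this curve, with $n=j_0$.

Suppose that $\M$ is a manifold as in the statement. Since $\A$ is connected, it lies in
one component of $\M$. By Lemma \ref{curve}(b), the dimension $N$ of this component is at
least $j_0$. The spaces $E_\sigma=T_{u_\sigma}\M$ depend continuously on $\sigma$.
Because $f_u$ is bounded and continuous, $S(t)$ has the G\^ateaux derivative
$\exp(-t(H_{\tilde V_\sigma}-\lambda_1(\tilde V_\sigma)))$ at $u_\sigma$. As $S(t)$ is
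Lipschitz, this is also its derivative along any $C^1$ curve through $u_\sigma$. Positive
invariance of $\M$ then shows that $E_\sigma$ is invariant under $H_{\tilde V_\sigma}$.

Where the spectrum is simple, $E_\sigma$ is therefore full. At the corners $U_j$ it is
full by Lemma \ref{corner}. So the index set of $E_\sigma$ does not depend on $\sigma$.
Let $j$ be its largest element. Then $j\ge N\ge j_0$, so the curve passes through $U_j$.
There $\lambda_j=\lambda_{j+1}$, and hence $j+1$ also belongs to the index set. This is a
contradiction.
\qed

\medskip
If an $N$-dimensional $C^1$ inertial manifold is normally hyperbolic, then at each
equilibrium the $N$-th and $(N+1)$-st eigenvalues of the linearization are distinct (see
\cite{MPSS}). This gives a consequence for smooth nonlinearities.

\begin{cor}\label{corSmooth}
There are admissible $f_m\in C^\infty(\Ob\times\R)$, $m\ge1$, for which the functions
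$f_m+u$ are bounded in $C^2$ and supported in one compact set, such that every normally
hyperbolic $C^1$ inertial manifold for $f_m$ has dimension greater than $m$.
\end{cor}
\paragraph{Proof.}
Apply Theorem \ref{thmGap} to the path $s\chi$, so that the $U_j$ are smooth. We may
assume $m\ge j_0$. Join $U_{j_0},\dots,U_m$ by a polygon, in the order of the $s_j$. Its
length is at most $C_0\|\chi\|+2\sum j^{-2}$. So it has a smooth parametrization on
$[0,1]$ which is constant near the vertices and whose speed is bounded independently of
$m$. Let $f_m$ be given by Lemma \ref{curve} with $n=j_0$. Property (b) excludes the
dimensions below $j_0$, and property (a) excludes $j_0,\dots,m$.
\qed

\section{Appendix}

We invert the Abel transform used in Lemma \ref{mirror}. Let $\mathcal F$ be the space of
smooth functions on $[1,2]$ that are flat at $1$, extended by zero to the left.

\begin{lemma}\label{abel}
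Let $X,a,b$ be smooth on $\T\times[1,2]$. Suppose that $X$ is even in $\theta$ and
$C^3$-close to $r\cos\theta$, that $X(0,r)=r$, and that $a(0,r)\ne0$ for all $r$. Then
\[
\mathcal L\phi(r)=\int_\T\big(a\,\phi'(X)+b\,\phi(X)\big)\,d\theta
\]
is invertible on $\mathcal F$, and $\mathcal L^{-1}h$ is a smooth tame function of
$(X,a,b,h)$.
\end{lemma}
\paragraph{Proof.}
The integrand is supported in $|\theta|<2\pi/3$. On this interval
$t=\operatorname{sign}(\theta)\sqrt{r-X}$ is a smooth coordinate whose range contains
$[-1,1]$. With $g=\phi'$ we obtain
\[
\mathcal L\phi(r)=\int\big(\tilde a(t,r)\,g(r-t^2)+\tilde b(t,r)\,\phi(r-t^2)\big)\,dt,
\]
where $\tilde a,\tilde b$ are smooth tame functions of $(X,a,b)$ and $\tilde a(0,r)\ne0$.

Let $Jh(\rho)=\int_\R h(\rho-\sigma^2)\,d\sigma$. This operator is tame on $\mathcal F$,
and it is injective because $J^2h(\rho)=\pi\int_1^\rho h$. Polar coordinates in
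$(t,\sigma)$ give
\[
J\mathcal L\phi(\rho)=\int_0^{\rho-1}\big(a_*(\rho,y)\,g(\rho-y)+b_*(\rho,y)\,\phi(\rho-y)\big)\,dy,
\]
where
\[
a_*(\rho,y)=\frac12\int_0^{2\pi}\tilde a\big(\sqrt y\cos\alpha,\ \rho-y\sin^2\alpha\big)\,d\alpha
\]
and $b_*$ is defined in the same way. These kernels are smooth even functions of
$\sqrt y$. Hence $\partial_\rho^ma_*$ and $\partial_\rho^m\partial_ya_*$ are continuous
and bounded by $C_m\|\tilde a\|_{C^{m+2}}$, and similarly for $b_*$. Differentiating in
$\rho$ and integrating by parts, we find that $\mathcal L\phi=h$ is equivalent to
\[
\pi\tilde a(0,\rho)\,g(\rho)+\int_0^{\rho-1}\big[(\partial_\rho a_*+\partial_ya_*+b_*)\,g(\rho-y)
+\partial_\rho b_*\,\phi(\rho-y)\big]\,dy=(Jh)'(\rho).
\]
Since $\phi=\int_1g$, this is a Volterra equation of the second kind for $g$. For each
$m$, iteration gives a unique $C^m$ solution whose derivatives up to order $m$ vanish at
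$1$. Differentiating the equation $m$ times in $\rho$ produces no boundary terms and no
further $y$-derivatives of the kernels. Gronwall's inequality and interpolation then
give, locally uniformly in the coefficients,
\[
\|g\|_{C^m}\le C_m\big(\|h\|_{C^{m+1}}
+(\|\tilde a\|_{C^{m+2}}+\|\tilde b\|_{C^{m+2}})\|h\|_{C^1}\big).
\]
So the family of inverses is tame. A tame family of inverses of a smooth tame family of
linear maps is smooth tame \cite[Part II, Theorem 3.1.1]{Ham}.
\qed

\end{document}
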